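\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathsf m}
\newcommand{\M}{\mathcal M_s}
\newcommand{\sk}{\mathbf s_k}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{example}{Example}[section]

\title[Stability of Borell-Brascamp-Lieb inequalities]{Stability of Borell-Brascamp-Lieb inequalities under a lower Ricci bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combining an averaging lemma along geodesics with a sumset estimate of Kneser type, we prove that the Borell-Brascamp-Lieb inequality is stable uniformly over all $n$-dimensional Riemannian manifolds with ${\rm Ric}\geq (n-1)k$. Normalized triples of measurable functions whose deficit tends to zero subconverge strongly in $L^1$ to an extremal triple on the Gromov-Hausdorff limit, which may be singular. We also determine the extremal triples on all essentially non-branching $\mathsf{CD}((n-1)k,n)$ spaces. For $k\neq0$ the three normalized functions coincide, so a small deficit forces them to be close, with a modulus that does not depend on the manifold. For $k=0$ they are dilates of each other along needles, and a limit of Ricci-flat manifolds carrying a nontrivial extremal triple is locally a cone or a product on its regular set.
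\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
For $s\in(0,1)$ and $a,b>0$, let $\M^p(a,b)=((1-s)a^p+sb^p)^{1/p}$, with the usual limiting meaning for $p=0$ and $p=+\infty$. We put $\M^p(a,b)=0$ when $ab=0$. For $k\in\R$, consider the even entire function $\sk(r)=\sin(\sqrt k\,r)/(\sqrt k\,r)$ and the coefficients
$$\beta_t(r)=\left(\frac{\sk(r)}{\sk(tr)}\right)^{n-1},\qquad t\in(0,1),$$
extended by zero for $r\geq\pi/\sqrt k$ if $k>0$. Let $M$ be a complete $n$-dimensional Riemannian manifold with ${\rm Ric}\geq(n-1)k$, and let $Z_s(x,y)$ be the set of $s$-intermediate points between $x$ and $y$. Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS} proved that if $p\geq-1/n$ and the nonnegative functions $f,g,h$ satisfy
\begin{equation}\label{hyp}
h(z)\geq \M^p\big(\beta_{1-s}(d(x,y))f(x),\ \beta_s(d(x,y))g(y)\big)
\end{equation}
for all $x,y\in M$ and $z\in Z_s(x,y)$, then
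\begin{equation}\label{BBL}
\|h\|_1\geq \M^q(\|f\|_1,\|g\|_1),\qquad q=\frac p{1+np}.
\end{equation}
On $\R^n$ this is the Borell-Brascamp-Lieb inequality. It contains the Pr\'ekopa-Leindler inequality ($p=0$) and the Brunn-Minkowski inequality ($p=+\infty$). For metric measure spaces, see Bacher \cite{Bacher}.

In $\R^n$ both \emph{equality} and \emph{stability} are understood. The extremal triples were found by Dubuc \cite{Dubuc}. Stability for arbitrary sets goes back to Christ \cite{Christ} and Figalli and Jerison \cite{FJ}; for arbitrary functions, see B\"or\"oczky, Figalli and Ramos \cite{BFR}. The sharp estimates are due to Figalli, van Hintum and Tiba \cite{FHT1,FHT2}.

On \emph{curved spaces}, Balogh and Krist\'aly \cite{BK} characterized equality in terms of the optimal transport map, and observed that the Euclidean stability arguments do not carry over. Their work was extended to weighted manifolds by Zhang; see the account of Farooqui \cite{Far}, who gives another proof for the Brunn-Minkowski inequality. These results concern exact equality on one smooth manifold.

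Since \eqref{BBL} depends on $M$ only through $n$ and $k$, one would like a stability theorem with the same property. There are two obstacles. The functions are merely measurable and the deficit controls no derivative, so an almost extremal sequence might oscillate on smaller and smaller scales. Moreover, the manifolds converge only to a singular space, and their midpoint maps have no common modulus of continuity. The purpose of this paper is to prove such a uniform stability theorem.

\subsection{Main results and consequences}
We fix $n\geq2$, $s\in(0,1)$ and $p\in(-1/n,+\infty]$; thus $q\in(-\infty,1/n]$. Let $\mathscr C_k$ be the class of essentially non-branching $\mathsf{CD}((n-1)k,n)$ spaces $(X,d,\m)$ with full support. Let $\mathscr N_k\subset\mathscr C_k$ be the class of non-collapsed $\mathsf{RCD}((n-1)k,n)$ spaces, for which $\m=\mathcal H^n$. The class $\mathscr N_k$ contains all complete $n$-manifolds with ${\rm Ric}\geq(n-1)k$ and their non-collapsed limits.

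In $X\in\mathscr C_k$, almost every pair $(x,y)$ is joined by a unique geodesic, whose $s$-intermediate point we denote by $z_s(x,y)$. A triple of nonnegative integrable Borel functions is \emph{admissible} if $f,g$ are bounded, have bounded supports and positive integrals, and \eqref{hyp} holds with $z=z_s(x,y)$ for $\m\otimes\m$-a.e. $(x,y)$. We write $F=\|f\|_1$, $G=\|g\|_1$ and
$$\tilde f=\frac fF,\qquad \tilde g=\frac gG,\qquad \tilde h=\frac h{\M^q(F,G)},\qquad \lambda=\Big(\frac GF\Big)^q,\qquad\lambda_t=1-t+t\lambda .$$
The \emph{deficit} is $\delta(f,g,h)=\|\tilde h\|_1-1$, and the triple is \emph{extremal} if its deficit is zero. The triple is \emph{$(R,L)$-normalized at $o\in X$} if
$$f=g=0\ \text{ outside } B(o,R),\qquad f,g\leq L,\qquad F,G\geq 1/L.$$

Our main result is the following. Strong convergence on varying spaces is recalled in \S\ref{sec2}.

\begin{theorem}\label{T1}{\bf (Compactness of almost extremal triples)}
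Let $k_i\to k$ and $X_i\in\mathscr N_{k_i}$. Let $(f_i,g_i,h_i)$ be admissible triples on $X_i$, with parameter $k_i$, which are $(R,L)$-normalized at $o_i$ and satisfy $\delta(f_i,g_i,h_i)\to0$. Then, along a subsequence, $(X_i,o_i)$ converges in the pointed measured Gromov-Hausdorff sense to some $(X,o)$ with $X\in\mathscr N_k$, and $(f_i,g_i,h_i)$ converges strongly in $L^1$ to an extremal triple on $X$.
\end{theorem}

To use this theorem we must know the extremal triples on singular spaces. The needle decomposition of $\tilde f-\tilde g$, recalled in \S\ref{sec3}, splits $X$ into a set $\mathcal Z$ and a family of disjoint geodesics, called needles. Each needle carries a conditional measure $\phi(r)^{n-1}{\rm d}r$, where $r$ is arc length.

\begin{theorem}\label{T2}{\bf (Equality on $\mathsf{CD}$ spaces)}
Let $(f,g,h)$ be an admissible triple on $X\in\mathscr C_k$. Then $\delta(f,g,h)\geq0$. Moreover:
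\begin{itemize}
\item[(i)] If $k\neq0$, the triple is extremal if and only if $\lambda=1$ and $\tilde f=\tilde g=\tilde h$ a.e.
\item[(ii)] If $k=0$, the triple is extremal if and only if the following two statements hold.
\begin{itemize}
\item[(a)] $\tilde f=\tilde g=\tilde h$ a.e. on $\mathcal Z$, and these functions vanish there unless $\lambda=1$.
\item[(b)] On almost every needle on which the three functions do not all vanish, there are an interval $I$ and an affine map $T$ of slope $\lambda$ with the following properties. Put $T_s=(1-s){\rm id}+sT$. Up to null sets, $\tilde f,\tilde g,\tilde h$ are positive exactly on $I$, $T(I)$, $T_s(I)$. For a.e. $r\in I$, the function $\phi$ is affine between $r$ and $T(r)$, and
$$\phi(T(r))=\lambda\phi(r),\qquad \tilde f(r)=\lambda^n\tilde g(T(r))=\lambda_s^n\tilde h(T_s(r)).$$
\end{itemize}
\end{itemize}
\end{theorem}

For $p\neq0$, the condition in (i) reads $f=g=h$. In (ii), the measure along each needle is that of a cone if $\lambda\ne1$ and that of a cylinder if $\lambda=1$; compare the rigidity theorem of Cavalletti and Manini \cite{CMa} for the isoperimetric inequality. The two theorems together give:

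\begin{theorem}\label{T3}{\bf (Uniform stability; $k\neq0$)}
Let $k\neq0$ and $R,L,\varepsilon>0$. There is $\delta_0=\delta_0(n,k,s,p,R,L,\varepsilon)>0$ such that, on every $X\in\mathscr N_k$, every $(R,L)$-normalized admissible triple with $\delta(f,g,h)\leq\delta_0$ satisfies
$$\|\tilde f-\tilde g\|_1+\|\tilde f-\tilde h\|_1+|\lambda-1|\leq\varepsilon .$$
\end{theorem}

We list some consequences; details are given in \S\ref{sec4}.

\smallskip
$\bullet$ \emph{Positive curvature.} If $k>0$ and two sets of definite volume almost attain equality in the Brunn-Minkowski inequality, then both sets and their midpoint set are close to one closed convex subset of a nearby space in $\mathscr N_k$. No assumption on the cut locus is needed; see Corollary \ref{C1}.

\smallskip
$\bullet$ \emph{Almost flat spaces.} If $k=0$ and $X=\R^n$ in Theorem \ref{T1}, the limit is one of Dubuc's triples. Thus, for normalized triples, the qualitative Euclidean stability theorem survives Gromov-Hausdorff perturbations of $\R^n$ with almost nonnegative Ricci curvature.

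\smallskip
$\bullet$ \emph{Ricci-flat manifolds.} If the $X_i$ are Ricci-flat and $\tilde f_i,\tilde g_i$ stay apart, then the whole regular set of the limit is locally a cone or a product; see Corollary \ref{C2}.

\smallskip
$\bullet$ \emph{The normalization is necessary.} Unlike in $\R^n$, an almost minimal midpoint set on a convex surface can consist of two small pieces far from each other; see Example \ref{Ex}.

\smallskip
The key to Theorem \ref{T1} is Proposition \ref{Kneser}: in a weak limit, the density of the midpoint set is strictly larger than the densities of both sets, unless it already equals one. On a single geodesic this follows from a sumset estimate in the spirit of Kneser \cite{Kneser} and Ruzsa \cite{Ruzsa}. To pass from geodesics to the space we prove an analogue of the velocity averaging lemmas of \cite{GLPS}, using only measure contraction and volume convergence. The role of the volume deficit of balls as an error term is reminiscent of \cite{KLP}. Compactness on varying spaces was used for the stability of Sobolev inequalities by Nobili and Violo \cite{NV}, where a gradient bound is available.

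We point out what is not proved. The modulus in Theorem \ref{T3} comes from compactness, so we obtain no rate. For $k=0$ we describe the measure on every limit space, but we derive a conical or product structure of the metric only for limits of Ricci-flat manifolds. The endpoint $p=-1/n$ is not treated.

\subsection{Organization of the paper}
In \S\ref{sec2} we prove the averaging lemma, the Kneser-type inequality and Theorem \ref{T1}. That section uses only the inequality $\delta\geq0$ from Theorem \ref{T2}. Theorem \ref{T2} is proved independently in \S\ref{sec3}, where we also deduce Theorem \ref{T3}. Consequences and examples are given in \S\ref{sec4}. The one-dimensional Lemma \ref{line} is proved in \S\ref{app}.

\section{Geodesic averages and a Kneser-type inequality: proof of Theorem \ref{T1}}\label{sec2}

Geodesics are minimizing and parametrized on $[0,1]$, and $e_t(\gamma)=\gamma_t$. We use the following result of Cavalletti and Mondino \cite[Theorem 1.1]{CM2}. Let $X\in\mathscr C_k$, and let $\mu_0=\rho_0\m$ and $\mu_1$ be probability measures supported in a set of diameter $D$. Then there is a unique $W_2$-optimal dynamical plan between them, its time-$t$ marginal is $\mu_t=\rho_t\m$ for $t<1$, and
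\begin{equation}\label{dens}
\|\rho_t\|_\infty\leq(1-t)^{-n}e^{c_0D}\|\rho_0\|_\infty,\qquad c_0=(n-1)\sqrt{\max\{-k,0\}}.
\end{equation}
Taking $\mu_1=\delta_x$ shows that, for every $x$, the geodesic from $x$ to a.e. $y$ is unique. We therefore identify absolutely continuous measures on $X\times X$ with measures on geodesics. Put
$$\Sigma^\rho=\rho^{-n}\one_{\{d<\rho\}}\,\m\otimes\m,\qquad\rho>0 .$$
Contracting $\m|_{B(x,\rho)}$ towards $x$, we get $(e_0,e_{t'})_\#\Sigma^\rho\leq e^{2c_0\rho}\Sigma^{t'\rho}$ from \eqref{dens}. Contracting next towards the other endpoint, we obtain
\begin{equation}\label{contr}
(e_t,e_{t'})_\#\Sigma^\rho\leq e^{4c_0\rho}\,\Sigma^{(t'-t)\rho},\qquad 0\leq t<t'\leq1.
\end{equation}

We also use the following facts from De Philippis and Gigli \cite{DG}. On $X\in\mathscr N_k$ one has
\begin{equation}\label{Bishop}
\m(B(x,r))\leq\omega_ne^{c_0r}r^n\ \text{ for all }x,\qquad \lim_{r\to0}r^{-n}\m(B(x,r))=\omega_n\ \text{ for a.e. }x,
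\end{equation}
and spheres are null sets. If $X_i\in\mathscr N_{k_i}$, $k_i\to k$ and $\inf_i\m_i(B(o_i,R))>0$, then a subsequence converges to some $X\in\mathscr N_k$. This means that all the spaces embed isometrically into a proper space $Y$, with $o_i\to o$, $X_i\to X$ locally in the Hausdorff sense, and $\m_i\rightharpoonup\m$ in duality with $C_c(Y)$.

We fix such a sequence for the rest of the section. We take $c_0$ valid for all $k_i$, and write $B_r$ for the ball of $Y$ centered at $o$. Functions $u_i$ on $X_i$ converge \emph{weakly} to $u$ if $u_i\m_i\rightharpoonup u\m$. They converge \emph{strongly in $L^1$} if for every $\varepsilon>0$ there is $\chi\in C_c(Y)$ with $\|u-\chi\|_{L^1(\m)}\le\varepsilon$ and $\limsup_i\|u_i-\chi\|_{L^1(\m_i)}\leq\varepsilon$.

The first lemma says that weak convergence becomes almost strong after averaging along short geodesics.

\begin{lemma}\label{aver}{\bf (Geodesic averaging)}
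Let $|u_i|\leq1$, let $u_i=0$ outside $B_{R'}$ with $R'>1$, and let $u_i\rightharpoonup u$. Then, for $0<\rho\leq1$,
$$\limsup_{i\to\infty}\int\Big(\int_0^1u_i(\gamma_t)\,{\rm d}t\Big)^2{\rm d}\Sigma_i^\rho(\gamma)\leq C\|u\|_{L^1(\m)}+\eta(\rho).$$
Here $C$ and $\eta$ do not depend on $(u_i)$, and $\eta(\rho)\to0$ as $\rho\to0$.
\end{lemma}

\begin{proof}
After expanding the square, it suffices by Fatou's lemma to bound the upper limit of $\int u_i(\gamma_t)u_i(\gamma_{t'})\,{\rm d}\Sigma^\rho_i$ for fixed $t<t'$. These integrals are uniformly bounded by \eqref{Bishop}. Put $\sigma=(t'-t)\rho$. By \eqref{contr},
$$\nu_i=e^{4c_0\rho}\Sigma_i^\sigma-(e_t,e_{t'})_\#\Sigma^\rho_i$$
is a nonnegative measure. Hence
$$\int u_i(\gamma_t)u_i(\gamma_{t'})\,{\rm d}\Sigma^\rho_i\leq e^{4c_0\rho}\int u_i(x)u_i(y)\,{\rm d}\Sigma_i^\sigma+\nu_i(B_{R'}\times X_i).$$
Since $\{d=\sigma\}$ is $\m\otimes\m$-null, the integral on the right converges to $\int u(x)u(y)\,{\rm d}\Sigma^\sigma$. By \eqref{Bishop}, this limit is at most $\omega_ne^{c_0}\|u\|_1$.

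A geodesic of length less than $\rho$ starting in $B_{R'-\rho}$ stays in $B_{R'}$. Therefore
$$\nu_i(B_{R'}\times X_i)\leq e^{5c_0\rho}\omega_n\m_i(B_{R'})-\Sigma_i^\rho(B_{R'-\rho}\times X_i).$$
The upper limit of the right-hand side is at most
$$\eta(\rho):=e^{5c_0\rho}\omega_n\m(B_{R'})-\int_{B_{R'-\rho}}\rho^{-n}\m(B(x,\rho))\,{\rm d}\m(x),$$
which tends to zero by \eqref{Bishop} and dominated convergence.
\end{proof}

For $a,b\in[0,1]$, set
$$\kappa(a,b)=a+\tfrac12\min\{1-a,b\}.$$
This function is strictly increasing in $a$ and nondecreasing in $b$. It changes by at most $\frac32\varepsilon$ when both arguments change by at most $\varepsilon$.

\begin{lemma}\label{line}{\bf (Sumsets in an interval)}
Let $P,Q\subset[0,1]$ and $S\subset[0,2]$ be measurable, with $r+r'\in S$ for a.e. $(r,r')\in P\times Q$. Let $0<\varepsilon<1/4$. If $P$, $Q\cap[0,\varepsilon]$ and $Q\cap[1-\varepsilon,1]$ have positive measure, then $\frac12|S|\geq\kappa(|P|,|Q|)-\varepsilon$.
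\end{lemma}

\begin{proposition}\label{Kneser}{\bf (Kneser-type inequality on limit spaces)}
Let $A_i,B_i,C_i\subset X_i\cap B_{R'}$ be Borel sets whose indicators converge weakly to $\theta_A,\theta_B,\theta_C$. Let $J\subset(0,\infty)$ be an open interval. Assume that $z_s(x,y)\in C_i$ for a.e. $(x,y)\in A_i\times B_i$ with $d(x,y)\in J$. Then
$$\theta_C(z_s(x,y))\geq\max\big\{\kappa(\theta_A(x),\theta_B(y)),\ \kappa(\theta_B(y),\theta_A(x))\big\}$$
for a.e. $(x,y)\in X\times X$ with $d(x,y)\in J$ and $\theta_A(x)\theta_B(y)>0$.
\end{proposition}

\begin{proof}
By symmetry it suffices to prove the first bound. Let $\Pi_i$ and $\Pi$ be the restrictions of $\m_i\otimes\m_i$ and $\m\otimes\m$ to $B_{R'}\times B_{R'}$. Fix $\varepsilon\in(0,1/4)$, $\zeta>0$ and an open interval $J'$ with compact closure in $J$. Choose continuous functions $\chi_A,\chi_B,\chi_C:Y\to[0,1]$, supported in $B_{R'+1}$, which are within $\zeta$ of $\theta_A,\theta_B,\theta_C$ in $L^1(\m)$.

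\underline{Step 1}: \emph{Most geodesics see the limit densities.} For small $\tau>0$, consider the time intervals
$$W_A=\Big[0,\frac\tau{1-s}\Big],\qquad W_B=\Big[1-\frac\tau s,1\Big],\qquad W_C=[s-\tau,s+\tau],$$
together with the initial and final subintervals of $W_B$ of length $\varepsilon|W_B|$. Call $\gamma$ \emph{good} if the mean of $(\one_{A_i}-\chi_A)\circ\gamma$ over $W_A$ is at most $\varepsilon$ in absolute value, and the same holds for $B_i$ over the three intervals contained in $W_B$ and for $C_i$ over $W_C$.

We have $\Pi_i\leq(2R')^n\Sigma_i^{2R'}$. By \eqref{contr}, restricting geodesics to an interval $W$ pushes $\Pi_i$ forward to a measure bounded by $C\Sigma_i^{2R'|W|}$, with $C$ independent of $W$ and $i$. Lemma \ref{aver} and Chebyshev's inequality give
\begin{equation}\label{bad}
\limsup_{\tau\to0}\,\limsup_{i\to\infty}\,\Pi_i(\gamma\text{ is not good})\leq C\varepsilon^{-2}\zeta .
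\end{equation}

\underline{Step 2}: \emph{The inequality on a good geodesic.} Take $\tau$ so small that $\chi_A,\chi_B,\chi_C$ oscillate by at most $\varepsilon$ along $\gamma$ on each of these intervals. We also require $d(\gamma_t,\gamma_{t'})\in J$ whenever $t\in W_A$, $t'\in W_B$ and $d(\gamma_0,\gamma_1)\in J'$. For such a geodesic, put
\begin{gather*}
P=\Big\{r\in[0,1]:\gamma\Big(\frac{\tau r}{1-s}\Big)\in A_i\Big\},\qquad Q=\Big\{r\in[0,1]:\gamma\Big(1-\frac{\tau(1-r)}s\Big)\in B_i\Big\},\\
S=\{r\in[0,2]:\gamma(s+\tau(r-1))\in C_i\}.
\end{gather*}
By \eqref{contr}, the law of $(\gamma_t,\gamma_{t'})$ is absolutely continuous. The hypothesis and Fubini's theorem then show that, for $\Pi_i$-a.e. such $\gamma$, we have $r+r'\in S$ for a.e. $(r,r')\in P\times Q$.

Suppose that $\gamma$ is good and that $\chi_A(\gamma_0),\chi_B(\gamma_1)>2\varepsilon$. Then Lemma \ref{line} applies, and $|P|,|Q|,\frac12|S|$ are within $2\varepsilon$ of $\chi_A(\gamma_0),\chi_B(\gamma_1),\chi_C(\gamma_s)$. Thus
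$$\chi_C(\gamma_s)\geq\kappa(\chi_A(\gamma_0),\chi_B(\gamma_1))-6\varepsilon .$$

\underline{Step 3}: \emph{Passage to the limit.} Every weak limit of $(e_0,e_1,e_s)_\#\Pi_i$ projects to $\Pi$ and is concentrated on triples with $z\in Z_s(x,y)$. By uniqueness of geodesics, it equals $(e_0,e_1,e_s)_\#\Pi$. The set
$$\big\{(x,y,z):\ d(x,y)\in J',\ \ \chi_A(x),\chi_B(y)>2\varepsilon,\ \ \chi_C(z)<\kappa(\chi_A(x),\chi_B(y))-6\varepsilon\big\}$$
is open, so by Step 2 and \eqref{bad} its limit measure is at most $C\varepsilon^{-2}\zeta$.

Now let $\zeta\to0$ along a sequence for which the three continuous functions converge a.e. The three marginals of the limit measure are absolutely continuous. By Fatou's lemma, the corresponding set with $\theta$ in place of $\chi$ is null. Finally, let $\varepsilon\to0$ and $J'\uparrow J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The normalization gives $\m_i(B(o_i,R))\geq L^{-2}$, so we may assume that $X_i\to X$ as above. For a suitable constant $L'$, the triple remains admissible when $h_i$ is replaced by $\min\{h_i,L'\}\one_{B(o_i,2R)}$. Since deficits are nonnegative, this changes $h_i$ by a function whose $L^1$-norm tends to zero. We make this replacement.

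\underline{Step 1}: \emph{Quantiles.} Pass to a subsequence such that, for every rational $a>0$, the indicators of $\{f_i>a\}$ converge weakly to a function $\theta_f(\cdot,a)$, which we take nonincreasing in $a$. For $t\in(0,1)$ put
$$f^t(x)=\sup\{a\in\mathbb Q_+:\theta_f(x,a)>t\},\qquad\sup\emptyset=0 .$$
Then $f^t$ is nonincreasing in $t$, and the layer cake formula gives
\begin{equation}\label{Young}
f_i\rightharpoonup\int_0^1f^t\,{\rm d}t,\qquad f_i^2\rightharpoonup\int_0^1(f^t)^2\,{\rm d}t .
\end{equation}
Define $\theta_g,g^t$ and $\theta_h,h^t$ in the same way.

\underline{Step 2}: \emph{For $t,t'\in(0,1)$, the triples $(f^t,g^{t'},h^{\kappa(t,t')})$ and $(f^t,g^{t'},h^{\kappa(t',t)})$ satisfy \eqref{hyp} almost everywhere.} Consider rational numbers $a,b,c>0$ and a bounded interval $J$ with positive rational endpoints such that
$$c<\M^p(\beta_{1-s}(r)a,\beta_s(r)b)\qquad\text{for all }r\in\overline J .$$
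The same inequality holds with the parameter $k_i$ for large $i$. So Proposition \ref{Kneser} applies to the sets $\{f_i>a\}$, $\{g_i>b\}$ and $\{h_i>c\}$. Discard the countably many exceptional null sets, and the diagonal.

Take a remaining pair $(x,y)$ and a rational number $c>0$ smaller than the right-hand side of \eqref{hyp} for $f^t,g^{t'}$. We can choose $a,b$ and $J\ni d(x,y)$ as above with $\theta_f(x,a)>t$ and $\theta_g(y,b)>t'$. Then $\theta_h(z_s(x,y),c)$ is larger than both $\kappa(t,t')$ and $\kappa(t',t)$, which proves the claim.

\underline{Step 3}: \emph{The quantiles do not depend on $t$.} Let $F(t),G(t),H(t)$ be the integrals of $f^t,g^t,h^t$. These functions of $t$ are bounded and nonincreasing. Their integrals $\bar F,\bar G,\bar H$ over $(0,1)$ are the limits of $\|f_i\|_1,\|g_i\|_1,\|h_i\|_1$, so $\bar H=\M^q(\bar F,\bar G)$. Step 2 and the inequality $\delta\geq0$ on $X$ give
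\begin{equation}\label{quant}
\min\{H(\kappa(t,t')),H(\kappa(t',t))\}\geq\M^q(F(t),G(t')).
\end{equation}
By symmetry, assume that $F(0+)/\bar F\leq G(0+)/\bar G$. Since $\kappa(t,t')\geq t$, letting $t'\to0$ yields
$$H(t)\geq\M^q(F(t),G(0+))\geq\M^q\Big(F(t),\frac{\bar G}{\bar F}F(t)\Big)=\frac{\bar H}{\bar F}F(t).$$
The two outer terms have the same integral, so equality holds for a.e. $t$. Let $t_0=\sup\{t:F(t)>0\}$. As $\M^q$ is strictly increasing in its positive arguments, we have $F(t)=\bar FG(0+)/\bar G$ for $t<t_0$. Also $H(t)=0$ for $t>t_0$.

Suppose that $t_0<1$, and fix $t'$ with $G(t')>0$. For $t<t_0$ close to $t_0$ we have $\kappa(t,t')>t_0$, while $H(\kappa(t,t'))>0$ by \eqref{quant}. This is a contradiction, so $t_0=1$. It follows that $F(t)\equiv\bar F$, $H(t)\equiv\bar H$ and $G(0+)=\bar G$, whence $G(t)\equiv\bar G$.

By monotonicity, $f^t,g^t,h^t$ agree a.e. with functions $f,g,h$ that do not depend on $t$. By Step 2 this triple is admissible, and its deficit is zero. Finally, \eqref{Young} gives $\|f_i-\chi\|_{L^2(\m_i)}\to\|f-\chi\|_{L^2(\m)}$ for every $\chi\in C_c(Y)$. As the supports are uniformly bounded, $f_i\to f$ strongly in $L^1$. The same argument applies to $g_i$ and $h_i$.
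\end{proof}

\section{Equality on $\mathsf{CD}$ spaces: proof of Theorems \ref{T2} and \ref{T3}}\label{sec3}

Throughout this section $X\in\mathscr C_k$. Admissibility is a condition on almost every pair, whereas optimal plans live on null sets of pairs. The next lemma bridges this gap. It uses the approximation by Dirac masses from \cite{CM2}.

\begin{lemma}\label{plans}
Let $\pi$ be an optimal dynamical plan between absolutely continuous probability measures $\mu_0,\mu_1$ with bounded supports.
\begin{itemize}
\item[(i)] If $\mu_0(A)=\mu_1(B)=1$ and $z_s(x,y)\in C$ for a.e. $(x,y)\in A\times B$, then $\mu_s(C)=1$.
\item[(ii)] If $(f,g,h)$ is admissible, then \eqref{hyp} holds with $(x,y,z)=(\gamma_0,\gamma_1,\gamma_s)$ for $\pi$-a.e. $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Normalized restrictions of $\pi$ are optimal, so we may assume that $\mu_1$ has bounded density. For $\mu_0$-a.e. $x$ we have $z_s(x,y)\in C$ for a.e. $y\in B$. Approximate $\mu_0$ weakly by finitely supported measures $\mu_0^j$ whose atoms are such points of ${\rm supp}\,\mu_0$.

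The interpolants $\mu_s^j$ between $\mu_0^j$ and $\mu_1$ are concentrated on $C$. Their densities are uniformly bounded, by \eqref{dens} with time reversed. By uniqueness of the optimal plan, $\mu_s^j\rightharpoonup\mu_s$. Hence the densities converge weakly$^*$ in $L^\infty$, and $\mu_s(C)=1$.

(ii) Take rational $a,b,c>0$ and sets $U,V$ from a countable base such that
$$c<\M^p\big(\beta_{1-s}(d(x,y))a,\beta_s(d(x,y))b\big)\quad\text{on }U\times V.$$
Apply (i) with $A=U\cap\{f>a\}$, $B=V\cap\{g>b\}$ and $C=\{h>c\}$ to the part of $\pi$ going from $A$ to $B$. These countably many statements imply (ii).
\end{proof}

We recall the needle decomposition, due to Klartag \cite{Klartag} on manifolds and to Cavalletti and Mondino \cite[Theorem 5.1]{CM1} on $\mathscr C_k$; for infinite measures, see \cite[Theorems 3.4 and 3.6]{CM3}. Let $u$ be a $1$-Lipschitz Kantorovich potential for the $W_1$-transport from $\tilde f\m$ to $\tilde g\m$. Then $X$ is the disjoint union of a set $\mathcal Z$ and of geodesic intervals $X_\alpha$, on which $r=-u$ is an arc length parameter, and
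$$\m=\m|_{\mathcal Z}+\int\m_\alpha\,{\rm d}\mathfrak q(\alpha),\qquad\m_\alpha=\phi_\alpha^{n-1}{\rm d}r .$$
In the interior of $X_\alpha$ one has $\phi_\alpha>0$ and $\phi_\alpha''+k\phi_\alpha\leq0$ in the sense of distributions. The transport moves mass only along needles, so $\tilde f=\tilde g$ a.e. on $\mathcal Z$ and $\int\tilde f\,{\rm d}\m_\alpha=\int\tilde g\,{\rm d}\m_\alpha$ for a.e. $\alpha$.

We also use H\"older's inequality in the following form; see \cite[Lemma 10.1]{Gardner} and \cite[Lemma 2.1]{BK}. For $a,b,c,d>0$, $0<p'<\infty$ and $p+p'>0$,
\begin{equation}\label{Holder}
\M^p(a,b)\,\M^{p'}(c,d)\geq\M^{pp'/(p+p')}(ac,bd).
\end{equation}
Equality holds if and only if $(b/a)^p=(d/c)^{p'}$, which is to be read as $a=b$ when $p=+\infty$.

\begin{proof}[Proof of Theorem \ref{T2}]
\underline{Step 1}: \emph{The hypothesis holds on needles.} For $c\in\R$, consider the shift $r\mapsto r+c$ along the needles, restricted to a bounded part of its domain. It maps $\m$ to an absolutely continuous measure. It is also $W_2$-optimal, as in \cite{Cav}: every probability coupling with the same marginals satisfies
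$$\int d^2(x,y)\geq\int(u(x)-u(y))^2\geq\Big(\int(u(x)-u(y))\Big)^2=c^2 .$$
By Lemma \ref{plans}(ii) and Fubini's theorem, on almost every needle \eqref{hyp} holds for a.e. pair of points.

On such a needle, set $f$ and $g$ equal to zero outside their points of approximate continuity, and replace $h$ by its approximate lower limit. This changes the functions only on null sets, and \eqref{hyp} then holds for all pairs of interior points.

Lemma \ref{plans}(ii) applied to constant geodesics gives $h\geq\M^p(f,g)$ a.e. in $X$. Since $q\leq p$, it follows that
\begin{equation}\label{diag}
\tilde h\geq\frac{\M^p(F,G)}{\M^q(F,G)}\,\tilde f\geq\tilde f\qquad\text{a.e. on }\{\tilde f=\tilde g\}.
\end{equation}
The fraction equals $1$ exactly when $\lambda=1$.

\underline{Step 2}: \emph{The inequality.} Fix a needle on which $\tilde f$ has positive integral, and omit the index $\alpha$. Let $T$ be the nondecreasing map pushing $\tilde f\phi^{n-1}{\rm d}r$ to $\tilde g\phi^{n-1}{\rm d}r$, and put $T_s=(1-s){\rm id}+sT$. For a.e. $r\in\{f>0\}$, the map $T$ is differentiable at $r$ and
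$$\tilde f(r)\phi(r)^{n-1}=\tilde g(T(r))\phi(T(r))^{n-1}T'(r).$$
With $\ell=|T(r)-r|$, set
$$\phi_0=\frac{\sk((1-s)\ell)}{\sk(\ell)}\phi(r),\quad\phi_1=\frac{\sk(s\ell)}{\sk(\ell)}\phi(T(r)),\quad J_0=\phi_0^{n-1},\quad J_1=\phi_1^{n-1}T'(r).$$
The inequality $\phi''+k\phi\leq0$ gives $\phi(T_s(r))\geq(1-s)\phi_0+s\phi_1$. Equality here forces $\phi''+k\phi=0$ between $r$ and $T(r)$. By \eqref{Holder},
\begin{equation}\label{jac}
\phi(T_s(r))^{n-1}T_s'(r)\geq\M^{1/(n-1)}(\phi_0^{n-1},\phi_1^{n-1})\,\M^1(1,T'(r))\geq\M^{1/n}(J_0,J_1).
\end{equation}
Put $a=\beta_{1-s}(\ell)f(r)$ and $b=\beta_s(\ell)g(T(r))$. Then $aJ_0=F\tilde f(r)\phi(r)^{n-1}$ and $bJ_1=G\tilde f(r)\phi(r)^{n-1}$. Hence \eqref{hyp} and \eqref{Holder} give
\begin{equation}\label{point}
h(T_s(r))\phi(T_s(r))^{n-1}T_s'(r)\geq\M^p(a,b)\M^{1/n}(J_0,J_1)\geq\M^q(F,G)\tilde f(r)\phi(r)^{n-1}.
\end{equation}
Since $T_s$ is strictly increasing, integration yields $\int\tilde h\,{\rm d}\m_\alpha\geq\int\tilde f\,{\rm d}\m_\alpha$. Together with \eqref{diag} on $\mathcal Z$, this proves $\delta\geq0$.

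The conditions in (i) and (ii) imply $\|\tilde h\|_1=\|\tilde f\|_1$, so they are sufficient. From now on assume $\delta=0$. Then all the above inequalities are equalities almost everywhere. Equality in \eqref{jac} gives $\phi_1/\phi_0=T'=(J_1/J_0)^{1/n}$, and equality in \eqref{point} gives $(J_1/J_0)^{1/n}=\lambda$. So, on almost every needle and for a.e. $r\in\{f>0\}$,
\begin{equation}\label{eq}
T'(r)=\lambda,\qquad\phi_1=\lambda\phi_0,\qquad\phi''+k\phi=0\ \text{ between }r\text{ and }T(r).
\end{equation}

\underline{Step 3}: \emph{The case $k\neq0$.} We claim that $T(r)=r$ for a.e. $r\in\{f>0\}$. Otherwise, there is a set $E$ of positive measure on which \eqref{eq} holds and such that all the intervals with endpoints $r$ and $T(r)$, $r\in E$, contain one fixed nondegenerate interval. On these intervals $\phi$ agrees with a single nonzero solution $\Phi$ of $\Phi''+k\Phi=0$ on $\R$. Thus the entire function
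$$N(x,y)=\Phi(y)\,\sk(s(y-x))-\lambda\Phi(x)\,\sk((1-s)(y-x))$$
vanishes at $(r,T(r))$ for $r\in E$.

Since $T'=\lambda$ on $E$, the function $(\partial_x+\lambda\partial_y)N$ vanishes at $(r,T(r))$ for every non-isolated point $r$ of $E$. By iteration, all the functions $(\partial_x+\lambda\partial_y)^jN$ vanish there for all but countably many $r\in E$. Hence $N$ vanishes on a whole line $y=\lambda x+c$ through one of these points. We distinguish two cases.

\underline{Case 1}: $\lambda=1$. Then $c\neq0$ and $\Phi(x+c)=\Lambda\Phi(x)$ on $\R$, where $\Lambda=\sk((1-s)c)/\sk(sc)$. If $k>0$, the translation by $c$ preserves the zeros of $\Phi$, which is impossible because $0<|c|<\pi/\sqrt k$. If $k<0$, then $\Phi$ is a multiple of $e^{\pm\sqrt{-k}\,x}$, so $|\log\Lambda|=\sqrt{-k}\,|c|$. This is impossible because $|(\log\sk)'|\leq\sqrt{-k}$ and $|1-2s|<1$.

\underline{Case 2}: $\lambda\neq1$. Move the origin so that $c=0$. From $N(0,0)=0$ we get $\Phi(0)=0$, so $\Phi$ is a multiple of $x\,\sk(x)$. Therefore
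$$\sk(\lambda x)\,\sk(s(\lambda-1)x)=\sk(x)\,\sk((1-s)(\lambda-1)x).$$
Recall that $\log\sk(x)=-kx^2/6-k^2x^4/180+O(x^6)$. The pairs $\{\lambda^2,s^2(\lambda-1)^2\}$ and $\{1,(1-s)^2(\lambda-1)^2\}$ thus have the same sum and the same sum of squares, so they coincide. As $\lambda\ne1$, this means that $s|\lambda-1|=1$ and $\lambda=(1-s)|\lambda-1|$. The first relation forces $\lambda>1$, and the second then gives $\lambda<\lambda-1$, a contradiction.

The claim is proved. Hence $\tilde f=\tilde g$ a.e. in $X$, and \eqref{diag} gives (i).

\underline{Step 4}: \emph{The case $k=0$.} Statement (a) is the equality case of \eqref{diag} on $\mathcal Z$. On a needle, \eqref{Holder} and the concavity of $\phi$ show that $f\phi^{n-1}$, $g\phi^{n-1}$, $h\phi^{n-1}$ satisfy the one-dimensional Borell-Brascamp-Lieb hypothesis with exponent $p/(1+(n-1)p)>-1$. They attain equality in its conclusion.

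By Dubuc's theorem \cite[Th\'eor\`eme 12]{Dubuc}, the first function is positive on an interval $I$ and zero elsewhere, up to a null set, and the second is a multiple of its image under a homothety or translation. So $T$ is affine on $I$. The remaining assertions in (b) follow from \eqref{eq} and from equality in \eqref{point}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Otherwise there are normalized triples on spaces $X_i\in\mathscr N_k$ whose deficits tend to zero and which violate the conclusion. By Theorem \ref{T1}, a subsequence converges strongly to an extremal triple. The masses and the $L^1$-distances converge as well, which contradicts Theorem \ref{T2}(i).
\end{proof}

\section{Almost equality and the geometry of the limit}\label{sec4}

\subsection{Positively curved case}
We call a set convex if any two of its points are joined by a geodesic contained in it.

\begin{corollary}\label{C1}{\bf (Stability of the Brunn-Minkowski inequality; $k>0$)}
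Let $k,v>0$ and $X_i\in\mathscr N_k$. Let $A_i,B_i,C_i\subset X_i$ be Borel sets of measure at least $v$, with $Z_s(A_i,B_i)\subset C_i$ and
$$\frac{\m_i(C_i)^{1/n}}{(1-s)\m_i(A_i)^{1/n}+s\,\m_i(B_i)^{1/n}}\longrightarrow1 .$$
Then, along a subsequence, $X_i\to X\in\mathscr N_k$, and the indicators of $A_i$, $B_i$, $C_i$ converge strongly in $L^1$ to the indicator of the same closed convex set $K\subset X$.
\end{corollary}

\begin{proof}
Since $\beta_t\leq1$ and the diameters are at most $D=\pi/\sqrt k$, the indicators form normalized admissible triples with $p=+\infty$. By Theorems \ref{T1} and \ref{T2}, they subconverge to the indicator of a single set $A$, and $z_s(x,y)\in A$ for a.e. $(x,y)\in A\times A$.

Let $K$ be the support of $\m|_A$, and let $\mu_0,\mu_1$ be absolutely continuous probability measures concentrated on $A$. Applying Lemma \ref{plans}(i) repeatedly to restrictions of the Wasserstein geodesic, we get $\mu_t(A)=1$ for a dense set of times $t$. So almost every transport geodesic lies in $K$. Letting $\mu_0$ and $\mu_1$ concentrate at two points of $K$, we see that $K$ is convex.

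Next, take $\mu_0$ uniform on $A$ and let $\mu_1$ concentrate at $x\in K$. By \eqref{dens}, $\m(A\cap B(x,\rho))\geq(\rho/D)^n\m(A)$ for $0<\rho<D$. So $K\setminus A$ has no density points in $K$, and it is a null set.
\end{proof}

\subsection{Ricci-flat case}
Let $X$ be a non-collapsed limit of complete Ricci-flat $n$-manifolds. By Cheeger and Colding \cite[\S7]{CC1}, \cite[\S3]{CC2}, its regular set $\mathcal R$ is open, connected and of full measure, it is a smooth Ricci-flat manifold, and almost every pair of points is joined by a geodesic in $\mathcal R$. The metric on $\mathcal R$ is real analytic \cite{DK}.

\begin{corollary}\label{C2}{\bf (Almost rigidity; Ricci-flat case)}
In Theorem \ref{T1}, let $k_i=0$ and let the $X_i$ be complete Ricci-flat manifolds. If $\liminf_i\|\tilde f_i-\tilde g_i\|_1>0$, then every point of $\mathcal R$ has a neighborhood carrying a vector field $V\not\equiv0$ with
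$$\nabla V=c\,{\rm Id},\qquad c=(\lambda-1)/\lambda_s,$$
where $\lambda$ refers to the limit triple. Thus $\mathcal R$ is locally a Riemannian product with an interval if $\lambda=1$. If $\lambda\neq1$, it is locally a metric cone away from the zeros of $V$.
\end{corollary}

\begin{proof}
Let $(f,g,h)$ be the limit triple, so that $\tilde f\neq\tilde g$. Let $\pi$ be the $W_2$-optimal dynamical plan from $\tilde f\m$ to $\tilde g\m$, with densities $\rho_t$. For any three fixed times, the function $t\mapsto\rho_t(\gamma_t)^{-1/n}$ satisfies the concavity inequality for $\pi$-a.e. $\gamma$; see \cite[\S2.1]{CMa}. By Lemma \ref{plans}(ii) and \eqref{Holder},
$$1=\|\tilde h\|_1\geq\int\frac{\tilde h(\gamma_s)}{\rho_s(\gamma_s)}\,{\rm d}\pi\geq\int\frac{\M^p(f(\gamma_0),g(\gamma_1))}{\M^q(F,G)}\,\M^{1/n}\Big(\frac1{\tilde f(\gamma_0)},\frac1{\tilde g(\gamma_1)}\Big){\rm d}\pi\geq1 .$$
Hence $\tilde h=\rho_s$, and
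\begin{equation}\label{affine}
\rho_t(\gamma_t)=\lambda_t^{-n}\rho_0(\gamma_0)\qquad\pi\text{-a.e.}
\end{equation}
for $t=0,s,1$. By concavity, \eqref{affine} holds for every fixed $t$.

Let $\Omega$ be the largest open subset of $\mathcal R$ on which $h>0$ a.e. We claim that $z_s(x_0,y_0)\in\Omega$ for a.e. $(x_0,y_0)\in\{f>0\}\times\{g>0\}$. Almost every such pair consists of density points of these sets, joined by a unique geodesic in $\mathcal R$, along which they are not conjugate (by Sard's theorem).

Near such a pair, $z_s$ is smooth with invertible partial differentials. So the equation $z_s(x,y)=z$ defines a local diffeomorphism $x\mapsto y$ depending smoothly on $z$. For all $z$ close to $z_s(x_0,y_0)$, density gives a set of points $x$ of positive measure with $f(x)g(y)>0$. Fubini's theorem proves the claim, and Lemma \ref{plans}(i) gives $\mu_s(\Omega)=1$.

We can therefore choose a small ball $U\subset\Omega$ containing the time-$s$ points of a $\pi$-positive set of nonconstant geodesics. Almost every $z\in U$ is the time-$s$ point of a transport geodesic, because $\rho_s=\tilde h$. For $t$ close to $s$, these geodesics stay in a small convex ball of $\mathcal R$, where the smooth theory applies. Their velocity at time $s$ is a Lipschitz gradient field $V\not\equiv0$ on $U$; see \cite[Chapter 8]{Villani} and \cite{CMS}.

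By \eqref{affine}, for rational $t$ near $s$ the Jacobian of $z\mapsto\exp_z((t-s)V(z))$ equals $(\lambda_t/\lambda_s)^n$ a.e. Differentiating its logarithm twice at $t=s$ by means of the Jacobi equation, we get
$${\rm tr}\,\nabla V=nc,\qquad{\rm tr}\,(\nabla V)^2=nc^2 .$$
Since $\nabla V$ is symmetric, $\nabla V=c\,{\rm Id}$ a.e., and so $V$ is smooth.

Thus $(V,c)$ is a nonzero parallel section over $U$ for the analytic connection
$$D_\xi(W,w)=(\nabla_\xi W-w\xi,\ \xi w)$$
on $T\mathcal R\oplus\R$. For analytic connections the local and the restricted holonomy groups agree \cite[Chapter II, \S10]{KN}. The section therefore extends along every path of the connected manifold $\mathcal R$, and its second component stays equal to $c$.
\end{proof}

\subsection{The role of the normalization}
Theorem \ref{T3} fails without the normalization. On any fixed manifold, take the indicators of two balls of radius $r$ whose centers are at distance $3r$, and let $r\to0$. The next example shows that even the shape of the midpoint set can differ from the Euclidean one.

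\begin{example}\label{Ex}\rm
Let $X\in\mathscr N_0$ be the flat two-dimensional cone of total angle $2\pi-2\alpha$, with $\alpha$ small. Take two points at distance $1$ from the tip, on rays that cut $X$ into two congruent sectors. Let $A,B$ be the discs of radius $r=\alpha^2$ about these points, and let $s=1/2$.

Develop one sector into the upper half-plane, so that the centers are $x_0=(-\cos\frac\alpha2,\sin\frac\alpha2)$ and $y_0=(\cos\frac\alpha2,\sin\frac\alpha2)$. The segment from $x_0+r\xi$ to $y_0+r\xi'$ is minimizing in $X$ only if it subtends an angle of at most $\pi-\alpha$ at the tip. This requires $\xi_2+\xi_2'\geq-C\alpha$. Its midpoint is $(0,\sin\frac\alpha2)+r(\xi+\xi')/2$.

The midpoints in this sector therefore lie in a half-disc of radius $r$ enlarged by a strip of width $C\alpha r$. The same holds in the other sector, so
$$\m(Z_{1/2}(A,B))\leq(1+C\alpha)\,\m(A).$$
Yet $Z_{1/2}(A,B)$ consists of two congruent pieces of diameter at most $2\alpha^2$, at a distance of order $\alpha$ from each other. Rounding off a sufficiently small neighborhood of the tip does not affect the minimizing geodesics from $A$ to $B$, so the same happens on smooth convex surfaces. In $\R^2$, by contrast, an almost minimal midpoint set of two sets of equal area is always close to a convex set \cite{Christ}.
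\end{example}

\section{Appendix: Proof of Lemma \ref{line}}\label{app}

The argument is Ruzsa's \cite{Ruzsa}. If $r$ and $r'$ are density points of $P$ and $Q$, then $r+r'$ is a density point of $S$. By inner regularity, it thus suffices to bound $|P+Q|$ from below when $P,Q\subset[0,1]$ are nonempty compact sets and $D={\rm diam}\,Q\geq1-2\varepsilon$.

Translate $Q$ so that $0,D\in Q\subset[0,D]$, and let $\Pi:\R\to\R/D\mathbb Z$ be the projection. Since $P+Q\supset P\cup(P+D)$, each residue class in $\Pi(P+Q)$ contains at least one more point of $P+Q$ than of $P$. Integrating over the classes, we get
$$|P+Q|\geq|P|+|\Pi(P)+\Pi(Q)| .$$
Raikov's theorem on the circle \cite{Raikov} states that $|\Pi(P)+\Pi(Q)|\geq\min\{D,|\Pi(P)|+|\Pi(Q)|\}$. Here $|\Pi(Q)|=|Q|$ and $|\Pi(P)|\geq|P|-(1-D)$. Therefore
$$|P+Q|\geq|P|+\min\{1,|P|+|Q|\}-(1-D)\geq2\kappa(|P|,|Q|)-2\varepsilon,$$
which concludes the proof.\hfill$\square$

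\end{document}
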